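\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathcal C}
\newcommand{\x}{\mathbf x}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\bight}{bight}

\begin{document}

\title{On the connected ideals of weakly chordal and arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$t$-connected ideal, $3$-path ideal, weakly chordal graph, regularity, projective dimension, Betti numbers}
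\subjclass[2020]{05E40, 13F55, 13D02}

\begin{abstract}
In this article, we study the $t$-connected ideal $J_t(G)$ of a graph $G$, which is the edge ideal for $t=2$ and the $3$-path ideal for $t=3$. For chordal $G$, Das, Roy and Saha proved that $\reg(R/J_t(G))=(t-1)\nu_t(G)$ and $\pd(R/J_t(G))=\bight(J_t(G))$. We extend both formulas to weakly chordal graphs, the second for $t\ge3$, and show that these graphs form the largest hereditary class on which the first formula holds for all $t$. More generally, we attach to every graph an integer $\rho(G)$, which equals $1$ exactly for chordal graphs and is at most $2$ exactly for weakly chordal graphs. We prove the regularity formula and a closed formula for all multigraded Betti numbers when $t\ge\rho(G)$, and the projective dimension formula when $t>\rho(G)$. Neither range can be enlarged in general. Finally, we determine when $J_t(G)$ has a linear resolution. For every $t\ge3$ the answer can depend on the characteristic, and this disproves a conjecture of Deshpande, Roy and Sawant.
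\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph on a vertex set $V$, and let $R=\K[x_v:v\in V]$ be a polynomial ring over a field $\K$. A recurring problem in combinatorial commutative algebra is to read off the Castelnuovo--Mumford regularity and the projective dimension of an ideal attached to $G$ from the graph itself. The model answer concerns the edge ideal $I(G)$ of a chordal graph. There the regularity of $R/I(G)$ is the induced matching number \cite{HVT}, and the projective dimension is the big height \cite{FVT,MV}. This article is about the corresponding problem for the \emph{$t$-connected ideal} $J_t(G)$, which is generated by the products of $t$ vertices that induce a connected subgraph. Thus $J_2(G)=I(G)$, and $J_3(G)$ is the $3$-path ideal $I_3(G)$.

We first recall what is known. Alilooee and Faridi \cite{AF} treated cycles, while Kumar and Sarkar \cite{KS} and Hang and Vu \cite{HV} studied $3$-path ideals of trees and unicyclic graphs. Let $\nu_t(G)$ be the $t$-induced matching number (see Section~\ref{sec:prelim}). Das, Roy and Saha proved that every chordal graph satisfies
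\[
\reg(R/J_t(G))=(t-1)\nu_t(G)\qquad\text{and}\qquad \pd(R/J_t(G))=\bight(J_t(G)),
\]
first for $t=3$ in \cite{DRS1} and then for all $t\ge2$ in \cite{DRS2}. For trees, Sawant \cite{Saw} has since shown that the Stanley--Reisner complex of $J_t(G)$ is vertex decomposable. For other non-chordal graphs and $t\ge3$, the results we know of give sufficient conditions for a linear resolution \cite{AJM,DRSa,DRSV,GS}. More is known for $t=2$: when $G$ is weakly chordal, Woodroofe \cite{Woo} proved the regularity formula, and Nguyen and Vu \cite{NV} determined the projective dimension, which may exceed the big height.

Our first result extends both formulas to weakly chordal graphs. Besides the chordal graphs, this class contains their complements, the chordal bipartite graphs and the cographs.

\medskip\noindent
\textbf{Theorem} (Theorem~\ref{thm:wc}). \emph{Let $G$ be a weakly chordal graph. Then}
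\begin{enumerate}
\item $\reg(R/J_t(G))=(t-1)\nu_t(G)$ \emph{for all} $t\ge2$;
\item $\pd(R/J_t(G))=\bight(J_t(G))$ \emph{for all} $t\ge3$.
\end{enumerate}
\emph{Conversely, if \textup{(1)} holds for all induced subgraphs of a graph, then that graph is weakly chordal.}
\medskip

We deduce this from a theorem that puts no hypothesis on the graph. The spaces $H_0(G[X];\K)$, for $X\subseteq V$, are the square-free graded pieces of an $R$-module, and we write $\rho(G)$ for its regularity. This number does not involve $t$. We show that $\rho(G)=1$ if and only if $G$ is chordal, that $\rho(G)\le2$ if and only if $G$ is weakly chordal, and that $\rho(C_n)=n-2$ for the cycle $C_n$.

\medskip\noindent
\textbf{Theorem} (Theorems~\ref{thm:reg}, \ref{thm:betti} and \ref{thm:pd}). \emph{Let $G$ be any graph and $t\ge2$. Then
\[
(t-1)\nu_t(G)\le\reg(R/J_t(G))\le(\max\{t,\rho(G)\}-1)\,\nu_t(G).
\]
If $t\ge\rho(G)$, then $\beta_{i,W}(R/J_t(G))=0$ unless $|W|-i=k(t-1)$ for an integer $k\ge0$, and in that case
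\[
\beta_{i,W}(R/J_t(G))=\sum_U(-1)^{|U|-kt},
\]
where $U$ runs over the dominating sets of $G[W]$ that have exactly $k$ components, each with at least $t$ vertices. If $t>\rho(G)$, then $\pd(R/J_t(G))=\bight(J_t(G))$.}
\medskip

The proofs in \cite{DRS1,DRS2} split the ideal at a simplicial vertex, and such a vertex need not exist here. Instead, we resolve $R/J_t(G)$ by the exterior powers of the space spanned by the large components of $G[X]$, and we bound the regularity of each exterior power. The bound combines Herzog's product of multigraded resolutions \cite{Her} with a passage from ordered to alternating tuples. The latter is in the spirit of Kalai and Meshulam's work on projections of simplicial complexes \cite{KM}.

In Section~\ref{sec:sharp} we show that both ranges of $t$ are sharp, and that $\rho(G)$ cannot be replaced by a function of the length of a longest induced cycle. We also take up the closing question of \cite{DRS1}, which asks when $I_3(G)$ has a linear resolution.

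\medskip\noindent
\textbf{Theorem} (Corollaries~\ref{cor:linear} and \ref{cor:char}). \emph{A nonzero ideal $J_t(G)$ has a linear resolution if and only if $\nu_t(G)=1$ and $\rho(G)\le t$. For each $t\ge3$ there is a graph for which this happens exactly when $\operatorname{char}\K\ne2$.}
\medskip

So, unlike Fr\"oberg's theorem for edge ideals, a criterion for $t\ge3$ has to involve the field. This disproves \cite[Conjecture 1.3]{DRSa}. Theorem~\ref{thm:integral} shows that the conjecture fails over $\mathbb Z$ as well.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and proves two lemmas on square-free modules. Section~\ref{sec:module} introduces $\rho(G)$. Section~\ref{sec:main} contains the formulas for the regularity, the Betti numbers and the projective dimension. Section~\ref{sec:sharp} treats linear resolutions and sharpness, and ends with two questions.

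\section{Preliminaries}\label{sec:prelim}

In this section, we collect the combinatorial and algebraic tools that we need.

\subsection{Graph theory and combinatorics}
Throughout, $G$ is a finite simple graph with nonempty vertex set $V$, and $G[X]$ is the subgraph induced on $X\subseteq V$.
\begin{enumerate}
\item For $A\subseteq V$, the set $N[A]$ consists of $A$ and all vertices having a neighbour in $A$. We put $N(A)=N[A]\setminus A$.
\item A set $C\subseteq V$ is \emph{connected} if it is nonempty and $G[C]$ is connected. The \emph{components} of $X\subseteq V$ are its maximal connected subsets.
\item Two sets $A$ and $B$ are \emph{separated} if $B\cap N[A]=\emptyset$. A subset $A$ of $W$ \emph{dominates} $W$ if $W\subseteq N[A]$.
\item The \emph{$t$-induced matching number} $\nu_t(G)$ is the largest number of pairwise separated connected sets of size $t$. The graph is \emph{gap-free} if $\nu_2(G)\le1$.
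\item The graph $G$ is \emph{glued along a clique} from $G[V_1]$ and $G[V_2]$ if $V=V_1\cup V_2$, the set $V_1\cap V_2$ is a clique (possibly empty), and every edge lies in $V_1$ or in $V_2$.
\end{enumerate}

A graph is \emph{chordal} if it has no induced cycle of length at least $4$. By Dirac's theorem \cite{Dir}, a chordal graph is either complete or glued along a clique from two proper induced subgraphs. A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$. A \emph{two-pair} is a pair of non-adjacent vertices such that every induced path between them has exactly two edges.

\begin{lemma}[\cite{HHM,SS}]\label{lem:twopair}
A connected weakly chordal graph that is not complete has a two-pair. Joining the vertices of any two-pair by an edge gives a weakly chordal graph.
\end{lemma}

\subsection{The $t$-connected ideal}
Write $\x_A=\prod_{v\in A}x_v$. For $t\ge2$, put
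\[
J_t(G)=\langle \x_C: C\text{ is connected and }|C|=t\rangle\subseteq R.
\]
This is the Stanley--Reisner ideal of the complex $\Delta_t(G)$ of all sets whose components have at most $t-1$ vertices. Its minimal primes are generated by the complements of the facets of $\Delta_t(G)$, and $\bight(J_t(G))$ is the largest height of such a prime. The following lower bounds are standard.

\begin{lemma}[see \cite{MV} and {\cite[Section 2]{DRS2}}]\label{lem:lower}
For every graph $G$, we have $\reg(R/J_t(G))\ge(t-1)\nu_t(G)$ and $\pd(R/J_t(G))\ge\bight(J_t(G))$.
\end{lemma}

\subsection{Square-free modules}
Following Yanagawa \cite{Yan}, a \emph{square-free module} $L$ is a family of finite-dimensional vector spaces $L(X)$, for $X\subseteq V$, with maps $L(X)\to L(Y)$ for $X\subseteq Y$ that are functorial in the inclusions. We identify it with the $\mathbb N^V$-graded $R$-module whose piece in degree $\mathbf a$ is $L(\operatorname{supp}\mathbf a)$. Kernels and cokernels are computed for each $X$ separately. Square-free monomial ideals and their quotient rings are examples. So is
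\[
E(A,B)=\x_AR\big/\x_A\langle x_b:b\in B\rangle
\]
for disjoint $A,B\subseteq V$. Its value at $X$ is $\K$ if $A\subseteq X$ and $X\cap B=\emptyset$, and is $0$ otherwise. The module $E(A,\emptyset)$ is free.

Fix a total order on $V$. For $W\subseteq V$, let $\C_W(L)$ be the cochain complex with
\[
\C^j_W(L)=\bigoplus_{X\subseteq W,\ |X|=j}L(X),
\]
whose differential $d$ is the sum of the maps $L(X)\to L(X\cup\{v\})$, for $v\in W\setminus X$, taken with the signs $(-1)^{|\{u\in X:u<v\}|}$. We denote its cohomology by $H^j_W(L)$. Up to signs and indexing, $\C_W(L)$ is the part of degree $W$ of the Koszul complex of $L$. Since the Betti numbers of $L$ lie in square-free degrees \cite{Yan}, we have
\[
\beta_{|W|-j,W}(L)=\dim_\K H^j_W(L),\qquad \reg L=\max\{j:H^j_W(L)\ne0\text{ for some }W\},
\]
with $\reg0=-\infty$. Thus $j$ is the row of the Betti table. We use the following facts freely.
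\begin{enumerate}
\item An exact sequence $0\to L'\to L\to L''\to0$ gives a long exact sequence in $H^\bullet_W$. In particular, $\reg L\le\max\{\reg L',\reg L''\}$ and $\reg L''\le\max\{\reg L,\reg L'-1\}$.
\item If $L(X)=0$ whenever $|X|<s$, then $H^j_W(L)=0$ for $j<s$.
\item $H^j_W(E(A,B))=\K$ if $j=|A|$ and $A\subseteq W\subseteq A\cup B$, and it is $0$ otherwise.
\item If $I$ is the Stanley--Reisner ideal of $\Delta$, then $H^j_W(R/I)\cong\widetilde H^{j-1}(\Delta[W];\K)$ by Hochster's formula. Also, $H^j_W(R/I)\cong H^{j+1}_W(I)$ for $j\ge1$.
\end{enumerate}

\subsection{Bounds on regularity}
For square-free modules $L$ and $L'$, define $L\odot L'$ by $(L\odot L')(X)=L(X)\otimes_\K L'(X)$. For ideals this is the intersection, and in that case the next argument is Herzog's \cite{Her}.

\begin{lemma}\label{lem:product}
We have $\reg(L\odot L')\le\reg L+\reg L'$.
\end{lemma}

\begin{proof}
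Let $F$ and $F'$ be the minimal multigraded free resolutions of $L$ and $L'$. Then $F_i$ is a direct sum of modules $E(A,\emptyset)$ with $|A|\le i+\reg L$, and similarly for $F'_i$. By the K\"unneth formula at each $X$, the total complex of $F\odot F'$ resolves $L\odot L'$. Since $E(A,\emptyset)\odot E(A',\emptyset)=E(A\cup A',\emptyset)$, this is a free resolution, and its $i$-th term is generated in degrees at most $i+\reg L+\reg L'$.
\end{proof}

The second lemma lets us pass to exterior powers in any characteristic.

\begin{lemma}\label{lem:orbits}
Let a finite group $S$ act on a square-free module $P$ so that every $P(X)$ is a free $\K S$-module, and let $T$ be a finite-dimensional $\K S$-module. Fix $W$ and $j_0$. If $H^j_W(P)=0$ for all $j\ge j_0$, then $H^j_W(P\otimes_{\K S}T)=0$ for all $j\ge j_0$.
\end{lemma}

\begin{proof}
Tensor $P$ with a resolution of $T$ by finitely generated free $\K S$-modules. The result is exact because each $P(X)$ is free. So there are exact sequences $0\to Y_{i+1}\to P^{\oplus b_i}\to Y_i\to0$ with $Y_0=P\otimes_{\K S}T$. For $j\ge j_0$, the connecting map $H^j_W(Y_i)\to H^{j+1}_W(Y_{i+1})$ is injective. Hence $H^j_W(Y_0)$ embeds in $H^{j+i}_W(Y_i)$ for every $i$, and the latter space is zero once $j+i>|W|$.
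\end{proof}

\section{The component module of a graph}\label{sec:module}

In this section, we define the invariant $\rho(G)$ and identify the graphs on which it is at most $2$.

\begin{definition}
The \emph{component module} $M=M^G$ of $G$ is the square-free module with $M(X)=H_0(G[X];\K)$. Thus $M(X)$ has the components of $X$ as a basis, and for $X\subseteq Y$ a component of $X$ is sent to the component of $Y$ containing it. We set
\[
\rho(G)=\reg M.
\]
For $s\ge1$, let $M_s\subseteq M$ be the submodule spanned by the components with at least $s$ vertices.
\end{definition}

Replacing $H_0$ by reduced homology gives the Koszul module of the graph, which is studied as a square-free module in \cite{AFRSS}. The number $\rho(G)$ may depend on $\K$. It is at least $1$, and it cannot increase on passing to an induced subgraph, since $\C_W(M)$ depends only on $G[W]$.

A connected set $C$ is a component of $X$ exactly when $C\subseteq X$ and $X\cap N(C)=\emptyset$. Therefore
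\begin{equation}\label{eq:layers}
M_s/M_{s+1}\cong\bigoplus_{C\text{ connected},\ |C|=s}E(C,N(C)).
\end{equation}

\begin{lemma}\label{lem:trunc}
For $j>s$ we have $H^j_W(M_s)\cong H^j_W(M)$. If $M_s\ne0$, then $\reg M_s=\max\{s,\rho(G)\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:layers}, $\reg(M/M_s)\le s-1$, so the long exact sequence gives the first claim. The second follows because $H^j_W(M_s)=0$ for $j<s$.
\end{proof}

The next proposition describes $\rho(G)$ by a Hochster-type formula.

\begin{proposition}
For $\emptyset\ne W\subseteq V$, let $\Sigma_W$ be the simplicial complex of those subsets of $W$ that are not connected dominating sets of $W$. Then $H^j_W(M)\cong\widetilde H^{j-2}(\Sigma_W;\K)$.
\end{proposition}

\begin{proof}
If a component $C$ of $X\subseteq W$ dominates $W$, then $X=C$, and every set between $C$ and $W$ is connected and dominates $W$. So the connected dominating sets span a subcomplex of $\C_W(M)$. It is the cochain complex of the pair $(2^W,\Sigma_W)$, with degrees raised by one. By \eqref{eq:layers}, the quotient is filtered by the complexes $\C_W(E(C,N(C)))$ with $W\not\subseteq N[C]$, and these are acyclic. The result follows from the long exact sequence of the pair.
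\end{proof}

\begin{proposition}\label{prop:rho}
\leavevmode
\begin{enumerate}
\item We have $\rho(G)\le\max\{1,|V|-2\}$, and $\rho(C_n)=n-2$ for $n\ge3$.
\item If $G$ is glued along a clique from $G_1$ and $G_2$, then $\rho(G)=\max\{\rho(G_1),\rho(G_2)\}$.
\item If $\nu_t(G)=1$, then $\reg(R/J_t(G))=\max\{t,\rho(G)\}-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The chain complexes of the graphs $G[X]$ give a free presentation
\[
\bigoplus_{e\in E(G)}E(e,\emptyset)\longrightarrow\bigoplus_{v\in V}E(\{v\},\emptyset)\longrightarrow M\longrightarrow0.
\]
So the Betti numbers of homological degree $0$ and $1$ lie in row $1$. All others lie in rows at most $|V|-2$. For $G=C_n$, the kernel $X\mapsto H_1(G[X];\K)$ of the first map is $E(V,\emptyset)$. This yields the minimal resolution $0\to R(-n)\to R(-2)^n\to R(-1)^n$.

(2) Let $G_i=G[V_i]$ and $M^i(X)=M(X\cap V_i)$. Then $M^i$ is obtained from $M^{G_i}$ by adjoining variables, so $\reg M^i=\rho(G_i)$. The Mayer--Vietoris sequence gives an exact sequence
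\[
0\to\langle x_v:v\in V_1\cap V_2\rangle\to M^1\oplus M^2\to M\to0.
\]
The ideal on the left has regularity at most $1$, so $\rho(G)\le\max\{\rho(G_1),\rho(G_2)\}$. The reverse inequality holds because $G_1$ and $G_2$ are induced subgraphs.

(3) Each $X$ has at most one component with at least $t$ vertices, and it has one exactly when $\x_X\in J_t(G)$. Hence $J_t(G)\cong M_t$, and Lemma~\ref{lem:trunc} applies.
\end{proof}

\begin{theorem}\label{thm:rho}
A graph $G$ is chordal if and only if $\rho(G)=1$. It is weakly chordal if and only if $\rho(G)\le2$.
\end{theorem}

\begin{proof}
For a complete graph, $M\cong\langle x_v:v\in V\rangle$, which has regularity $1$. The first statement now follows from Dirac's theorem and Proposition~\ref{prop:rho}(1),(2).

Let $G$ be weakly chordal. By Proposition~\ref{prop:rho}(2) we may assume that $G$ is connected, and we induct on the number of non-adjacent pairs. If $G$ is not complete, choose a two-pair $\{u,v\}$ by Lemma~\ref{lem:twopair}. Let $G'$ be the weakly chordal graph obtained by adding the edge $\{u,v\}$, and let $B$ be the set of common neighbours of $u$ and $v$.

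Consider the natural surjection $M^G(X)\to M^{G'}(X)$. It is injective unless $u$ and $v$ lie in different components of $G[X]$, and in that case its kernel is spanned by the difference of these two components. As $\{u,v\}$ is a two-pair, this case occurs exactly when $u,v\in X$ and $X\cap B=\emptyset$. We obtain an exact sequence
\[
0\to E(\{u,v\},B)\to M^G\to M^{G'}\to0,
\]
and so $\rho(G)\le\max\{2,\rho(G')\}=2$.

Conversely, let $n\ge5$. Then $\rho(C_n)\ge3$. The complement $H$ of $C_n$ has $\nu_2(H)=1$, and $I(H)$ has no linear resolution by Fr\"oberg's theorem \cite{Fro}. Hence $\rho(H)\ge3$ by Proposition~\ref{prop:rho}(3). So a graph with $\rho(G)\le2$ contains neither $C_n$ nor $H$ as an induced subgraph.
\end{proof}

\section{$t$-connected ideals of arbitrary graphs}\label{sec:main}

In this section, we prove the main results. Fix a graph $G$ and an integer $t\ge2$, and put
\[
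J=J_t(G),\qquad \nu=\nu_t(G),\qquad m=\max\{t,\rho(G)\}.
\]
We use three families of square-free modules.
\begin{itemize}
\item For $k\ge0$, let $\Lambda_k(X)=\bigwedge^kM_t(X)$.
\item For $k\ge0$, let $P_k(X)$ have as a basis the ordered $k$-tuples $(C_1,\dots,C_k)$ of distinct components of $X$ with $|C_i|\ge t$ for all $i$.
\item For $k\ge1$, define $P'_k(X)$ in the same way, but require of the last entry only that $|C_k|\ge t-1$.
\end{itemize}
For $X\subseteq Y$, a tuple is sent to the tuple of components of $Y$ containing its entries if these are distinct, and to $0$ otherwise. Thus $P_0=\Lambda_0=R$, and $P_k$ is a submodule of $P'_k$. The symmetric group $S_k$ permutes the basis of $P_k(X)$ freely, and
\begin{equation}\label{eq:sign}
\Lambda_k\cong P_k\otimes_{\K S_k}\mathrm{sgn}.
\end{equation}
Both $P_k(X)$ and $\Lambda_k(X)$ are zero if $|X|<kt$ or $k>\nu$.

\begin{lemma}\label{lem:powers}
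For all $k\ge0$, we have $\reg P_k\le km$ and $\reg\Lambda_k\le km$. If $t>\rho(G)$ and $k\ge1$, then $\reg P'_k\le kt-1$.
\end{lemma}

\begin{proof}
We have $\reg P_0=0$. Let $k\ge1$ and $s\in\{t-1,t\}$. The space $(P_{k-1}\odot M_s)(X)$ has a basis of elements $(C_1,\dots,C_{k-1})\otimes C$. For each $i<k$, those with $C=C_i$ span a submodule isomorphic to $P_{k-1}$, and the sum of these submodules is direct. The quotient by this sum is $P_k$ if $s=t$, and it is $P'_k$ if $s=t-1$. By Lemmas~\ref{lem:product} and \ref{lem:trunc}, the quotient has regularity at most
\[
\reg P_{k-1}+\max\{s,\rho(G)\}.
\]
The bounds for $P_k$ and $P'_k$ follow by induction on $k$. The bound for $\Lambda_k$ then follows from \eqref{eq:sign} and Lemma~\ref{lem:orbits}.
\end{proof}

\begin{lemma}\label{lem:resolution}
There are square-free modules $Z_k$, for $k\ge0$, with $Z_0=R/J$ and exact sequences
\begin{equation}\label{eq:Z}
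0\to Z_{k+1}\to\Lambda_k\to Z_k\to0.
\end{equation}
In particular, $Z_k(X)=0$ if $|X|<kt$ or $k>\nu$.
\end{lemma}

\begin{proof}
Let $\varepsilon\colon M_t(X)\to\K$ send every basis element to $1$. These functionals commute with the maps $M_t(X)\to M_t(Y)$, so contraction with $\varepsilon$ defines a complex
\[
\cdots\to\Lambda_2\to\Lambda_1\to\Lambda_0.
\]
If $\x_X\in J$, then $\varepsilon\ne0$, and the value of this complex at $X$ is an exact Koszul complex. If $\x_X\notin J$, then $M_t(X)=0$, and only $\Lambda_0(X)=\K$ remains. Thus the complex resolves $R/J$. Take $Z_k$ to be the cokernel of $\Lambda_{k+1}\to\Lambda_k$.
\end{proof}

We can now bound the regularity.

\begin{theorem}\label{thm:reg}
For every graph $G$ and every $t\ge2$,
\[
(t-1)\nu_t(G)\le\reg(R/J_t(G))\le(\max\{t,\rho(G)\}-1)\,\nu_t(G).
\]
In particular, $\reg(R/J_t(G))=(t-1)\nu_t(G)$ whenever $t\ge\rho(G)$.
\end{theorem}

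\begin{proof}
The lower bound is Lemma~\ref{lem:lower}. By \eqref{eq:Z} and Lemma~\ref{lem:powers}, we have $\reg Z_k\le\max\{km,\reg Z_{k+1}-1\}$. Since $Z_{\nu+1}=0$, this gives
\[
\reg Z_0\le\max_{0\le k\le\nu}(km-k)=(m-1)\nu.\qedhere
\]
\end{proof}

When $t\ge\rho(G)$, the same sequences determine every Betti number.

\begin{theorem}\label{thm:betti}
Let $t\ge\max\{2,\rho(G)\}$ and $W\subseteq V$. Then $\beta_{i,W}(R/J_t(G))=0$ unless $|W|-i=k(t-1)$ for some integer $k\ge0$. In that case
\[
\beta_{i,W}(R/J_t(G))=\dim_\K H^{kt}_W(\Lambda_k)=\sum_U(-1)^{|U|-kt},
\]
where $U$ runs over the subsets of $W$ that dominate $W$ and have exactly $k$ components, each with at least $t$ vertices.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:powers}, $H^j_W(\Lambda_k)=0$ for $j\ne kt$. Also, $H^j_W(Z_{k+1})=0$ for $j\le kt+1$, because $kt+1<(k+1)t$. The long exact sequence of \eqref{eq:Z} therefore gives
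\[
H^j_W(Z_k)\cong
\begin{cases}
0&\text{if }j<kt,\\
H^{kt}_W(\Lambda_k)&\text{if }j=kt,\\
H^{j+1}_W(Z_{k+1})&\text{if }j>kt.
\end{cases}
\]
Given $j\ge0$, let $k=\lceil j/(t-1)\rceil$. Then $j+l>lt$ for $0\le l<k$, so $H^j_W(R/J)\cong H^{j+k}_W(Z_k)$. We have $j+k\le kt$, with equality exactly when $j=k(t-1)$. This proves the vanishing statement and the first equality.

As $\C_W(\Lambda_k)$ has cohomology only in degree $kt$, its Euler characteristic gives
\[
\dim_\K H^{kt}_W(\Lambda_k)=\sum_{X\subseteq W}(-1)^{|X|-kt}\dim_\K\Lambda_k(X).
\]
A basis of $\Lambda_k(X)$ is indexed by the unions $U$ of $k$ components of $X$, each with at least $t$ vertices. A fixed such $U\subseteq W$ occurs precisely for the sets $X=U\cup Y$ with $Y\subseteq W\setminus N[U]$. Its total contribution is $(-1)^{|U|-kt}$ if $W\subseteq N[U]$, and $0$ otherwise.
\end{proof}

For chordal graphs, compare this with the description of $\Delta_t(G)$ as a wedge of spheres in \cite{DSS}.

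We turn to the projective dimension. The alternating sum above does not show which Betti numbers are nonzero, so we need one more step. Call a tuple $(C_1,\dots,C_k)$ of pairwise separated connected $t$-subsets of $W$ \emph{$W$-admissible} if there are connected sets $A_l\subset C_l$ of size $t-1$ such that $A_1\cup\dots\cup A_k$ dominates $W$. In particular, the empty tuple is $W$-admissible only for $W=\emptyset$. Note that the $k$-tuples of pairwise separated connected $t$-subsets of $W$ form a basis of $\C^{kt}_W(P_k)$.

\begin{lemma}\label{lem:admissible}
If $t>\rho(G)$, then every cocycle in $\C^{kt}_W(P_k)$ is a linear combination of $W$-admissible tuples.
\end{lemma}

\begin{proof}
We induct on $k$, for all $W$ at once. The case $k=0$ holds because $H^0_W(R)=0$ for $W\ne\emptyset$. Let $k\ge1$, and let $z\in\C^{kt}_W(P_k)$ be a cocycle. By Lemma~\ref{lem:powers}, $H^{kt}_W(P'_k)=0$, so $z=dy$ for some $y\in\C^{kt-1}_W(P'_k)$. The tuples occurring in $y$ have the form $(C_1,\dots,C_{k-1},A)$, where the entries are pairwise separated connected subsets of $W$, with $|C_l|=t$ and $|A|=t-1$.

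The quotient $P'_k/P_k$ is spanned by the tuples whose last entry $A$ has exactly $t-1$ vertices, and it is the direct sum of the parts belonging to the different sets $A$. The part belonging to $A$ has value $P_{k-1}(X\setminus N[A])$ at $X$ if $X\cap N[A]=A$, and value $0$ otherwise. After changing the signs of some basis elements, we thus get an isomorphism of complexes
\[
\C^{\bullet}_W(P'_k/P_k)\cong\bigoplus_{\substack{A\subseteq W\text{ connected}\\|A|=t-1}}\C^{\bullet-(t-1)}_{W\setminus N[A]}(P_{k-1}).
\]
Since $dy$ lies in $\C_W(P_k)$, the image of $y$ in this quotient is a cocycle. Its part belonging to $A$ is therefore a cocycle in $\C^{(k-1)t}_{W\setminus N[A]}(P_{k-1})$. By induction, whenever $(C_1,\dots,C_{k-1},A)$ occurs in $y$, the tuple $(C_1,\dots,C_{k-1})$ is $(W\setminus N[A])$-admissible.

Every tuple occurring in $z=dy$ has all its entries of size $t$. So it has the form $(C_1,\dots,C_{k-1},A\cup\{v\})$, where $(C_1,\dots,C_{k-1},A)$ occurs in $y$. Taking $A_k=A$ shows that it is $W$-admissible.
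\end{proof}

The criterion in the next theorem extends Kimura's criterion for edge ideals of chordal graphs \cite{Kim}.

\begin{theorem}\label{thm:pd}
Let $t>\rho(G)$. Then $\beta_{|W|-k(t-1),W}(R/J_t(G))\ne0$ if and only if there is a $W$-admissible $k$-tuple. Moreover,
\[
\pd(R/J_t(G))=\bight(J_t(G)).
\]
\end{theorem}

\begin{proof}
Suppose that this Betti number is nonzero. Then $H^{kt}_W(\Lambda_k)\ne0$ by Theorem~\ref{thm:betti}. Since $\reg P_k\le kt$, Lemma~\ref{lem:orbits} and \eqref{eq:sign} force $H^{kt}_W(P_k)\ne0$. Lemma~\ref{lem:admissible} now provides a $W$-admissible $k$-tuple.

Conversely, let $(C_1,\dots,C_k)$ be $W$-admissible, and put $A=A_1\cup\dots\cup A_k$. Write $\Delta=\Delta_t(G)$. The components of $A$ are the sets $A_l$, and each $v\in W\setminus A$ extends one of them to a connected set of size $t$. So $A$ is a facet of $\Delta[W]$, and $|A|=k(t-1)$. The join of the boundaries of the simplices $C_1,\dots,C_k$ is a sphere of dimension $k(t-1)-1$ in $\Delta[W]$. Its fundamental cycle involves the facet $A$, and hence is not a boundary. By Hochster's formula, the Betti number is nonzero.

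Finally, let $i=\pd(R/J)$ and choose $W$ with $\beta_{i,W}(R/J)\ne0$. Then $i=|W|-k(t-1)$ for some $k$ by Theorem~\ref{thm:betti}. We have just seen that $\Delta[W]$ then has a facet $A$ of size $k(t-1)$. Extend $A$ to a facet $F$ of $\Delta$. Then $F\cap W=A$, so the minimal prime $\langle x_v:v\notin F\rangle$ has height at least $|W\setminus A|=i$. Lemma~\ref{lem:lower} gives the opposite inequality.
\end{proof}

\begin{corollary}\label{cor:CM}
If $t>\rho(G)$, then $J_t(G)$ is Cohen--Macaulay if and only if it is unmixed.
\end{corollary}

\begin{proof}
By the Auslander--Buchsbaum formula, $R/J$ is Cohen--Macaulay exactly when $\pd(R/J)$ equals the height of $J$. Now apply Theorem~\ref{thm:pd}.
\end{proof}

For chordal graphs $\rho(G)=1$, so Theorems~\ref{thm:reg} and \ref{thm:pd} recover the formulas of \cite{DRS1,DRS2}. The next value of $\rho$ gives the following.

\begin{theorem}\label{thm:wc}
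Let $G$ be a weakly chordal graph.
\begin{enumerate}
\item For all $t\ge2$, we have $\reg(R/J_t(G))=(t-1)\nu_t(G)$. The Betti numbers of $R/J_t(G)$ are given by Theorem~\ref{thm:betti} and do not depend on $\K$.
\item For all $t\ge3$, we have $\pd(R/J_t(G))=\bight(J_t(G))$, and $J_t(G)$ is Cohen--Macaulay if and only if it is unmixed.
\end{enumerate}
Conversely, if the regularity formula in \textup{(1)} holds for all $t\ge2$ and all induced subgraphs of a graph, then that graph is weakly chordal.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rho}, $\rho(G)\le2$ over every field. So (1) and (2) follow from Theorems~\ref{thm:reg}, \ref{thm:betti} and \ref{thm:pd} and Corollary~\ref{cor:CM}.

For the converse, let $n\ge5$. Take either $H=C_n$ and $t=n-3$, or $H$ the complement of $C_n$ and $t=2$. In both cases $\nu_t(H)=1$ and $\rho(H)>t$. By Proposition~\ref{prop:rho}(3), the formula fails for $H$.
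\end{proof}

Long induced cycles are allowed once $t$ is large enough.

\begin{corollary}\label{cor:glue}
Let $\ell\ge4$, and let $G$ be built by repeated gluing along cliques from weakly chordal graphs and from arbitrary graphs on at most $\ell$ vertices. Then the regularity and Betti number formulas hold for $t\ge\ell-2$, and the projective dimension formula holds for $t\ge\ell-1$. This applies to every outerplanar graph whose induced cycles have length at most $\ell$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:rho} and Theorem~\ref{thm:rho} give $\rho(G)\le\ell-2$. An outerplanar graph is built from vertices, edges and induced cycles by gluing along cliques of size at most $2$.
\end{proof}

\section{Linear resolutions, sharpness and some concluding remarks}\label{sec:sharp}

We begin with linear resolutions, and then discuss how far the hypotheses of Section~\ref{sec:main} are necessary.

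\begin{corollary}\label{cor:linear}
Suppose that $J_t(G)\ne0$. Then $J_t(G)$ has a linear resolution if and only if $\nu_t(G)=1$ and $\rho(G)\le t$. If $G$ is gap-free, then $\reg J_t(G)=\max\{t,\reg I(G)\}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:lower}, a linear resolution forces $\nu_t(G)=1$. So the first claim follows from Proposition~\ref{prop:rho}(3). If $G$ is gap-free, that proposition gives both $\reg I(G)=\max\{2,\rho(G)\}$ and $\reg J_t(G)=\max\{t,\rho(G)\}$.
\end{proof}

\begin{remark}
The ranges in Theorems~\ref{thm:reg} and \ref{thm:pd} are sharp for every $t\ge2$.
\begin{enumerate}
\item The cycle $C_{t+3}$ has $\rho=t+1$ and $\nu_t=1$, so $\reg(R/J_t(C_{t+3}))=t$. Disjoint unions of copies of this cycle attain the upper bound of Theorem~\ref{thm:reg} for every value of $\nu_t$.
\item The cycle $C_{t+2}$ has $\rho=t$. Theorem~\ref{thm:betti} gives $\beta_{3,V}=(t+2)-(t+2)+1=1$. However, the minimal primes are generated by the pairs of non-adjacent vertices, so the big height is $2$. In particular, $C_4$ shows that $t=2$ must be excluded from Theorem~\ref{thm:wc}(2).
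\end{enumerate}
\end{remark}

For the shape of the Betti table, the threshold $\rho(G)$ is exact for each individual graph with $\rho(G)\ge4$.

\begin{theorem}\label{thm:threshold}
For $t\ge3$ we have $H^t_W(R/J_t(G))\cong H^{t+1}_W(M)$. Consequently, for $s\ge3$ the following are equivalent.
\begin{enumerate}
\item $\rho(G)\le s$.
\item For every $t\ge s$, we have $\beta_{i,j}(R/J_t(G))=0$ unless $t-1$ divides $j-i$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:resolution} we have $Z_1\cong J_t(G)$, so there is an exact sequence $0\to Z_2\to M_t\to J_t(G)\to0$. Since $t+2<2t$, both $H^{t+1}_W(Z_2)$ and $H^{t+2}_W(Z_2)$ vanish. Using Lemma~\ref{lem:trunc}, we get
\[
H^t_W(R/J_t(G))\cong H^{t+1}_W(J_t(G))\cong H^{t+1}_W(M_t)\cong H^{t+1}_W(M).
\]
Theorem~\ref{thm:betti} shows that (1) implies (2). If $\rho(G)>s$, take $t=\rho(G)-1\ge s$. Then row $t$ of the Betti table is nonzero, and $t-1$ does not divide $t$.
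\end{proof}

In view of Corollary~\ref{cor:glue}, one might hope that the regularity formula holds whenever $G$ has no induced cycle longer than $t+2$. The following construction shows that this fails for every $t$.

Let $\Gamma$ be a pure simplicial complex of dimension $t-1$, with vertex set $V_1$ and set of facets $V_2$. Let $G_\Gamma$ be the graph on $V_1\sqcup V_2$ in which $V_1$ and $V_2$ are cliques, and $p\in V_1$ is adjacent to $q\in V_2$ exactly when $p\notin q$. Its induced cycles have length at most $4$. The bipartite graph $B$ formed by the edges between $V_1$ and $V_2$ is a known device for transferring homology to edge ideals; see \cite{DK,NR}.

\begin{theorem}\label{thm:Gamma}
For $t\ge2$ we have $\nu_t(G_\Gamma)=1$, and
\[
\reg(R/J_t(G_\Gamma))=
\begin{cases}
t-1&\text{if }\widetilde H_{t-1}(\Gamma;\K)=0,\\
t&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
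The clique $V_1$ has at least $t$ vertices, so $\nu_t\ge1$. Of two separated connected sets, one must lie in $V_1$ and the other in $V_2$. If both had size $t$, then $t$ distinct facets would have $t$ common vertices, which is impossible. So $\nu_t=1$.

Let $\m_i=\langle x_v:v\in V_i\rangle$. The cliques $X\cap V_1$ and $X\cap V_2$ are joined by an edge exactly when $\x_X\in I(B)$. This gives an exact sequence
\[
0\to I(B)\to\m_1\oplus\m_2\to M\to0.
\]
Hence, for $j\ge2$,
\[
H^j_W(M)\cong H^{j+1}_W(I(B))\cong\widetilde H^{j-1}(\Delta_2(B)[W];\K).
\]
Put $W_i=W\cap V_i$. If $W_1$ or $W_2$ is empty, this space is zero. Otherwise, let $\Gamma_W$ be the subcomplex of $\Gamma$ generated by the sets $q\cap W_1$ with $q\in W_2$. Then $\Delta_2(B)[W]$ is the union of the simplex on $W_1$ and the complex
\[
\Omega=\{A\cup A':A\in\Gamma_W,\ A'\subseteq W_2,\ A\subseteq q\text{ for all }q\in A'\},
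\]
and these two intersect in $\Gamma_W$. For each nonempty $A\in\Gamma_W$, the faces of $\Omega$ that meet $W_1$ in $A$ form a Boolean interval with more than one element. Removing these intervals in order of decreasing $|A|$ collapses $\Omega$ to the simplex on $W_2$. By Mayer--Vietoris, $H^j_W(M)\cong\widetilde H^{j-2}(\Gamma_W;\K)$.

It follows that $\rho(G_\Gamma)\le t+1$, with equality exactly when some $\Gamma_W$ has homology in dimension $t-1$. This is the top dimension of $\Gamma$, and $\Gamma$ itself is one of the $\Gamma_W$. So equality holds exactly when $\widetilde H_{t-1}(\Gamma;\K)\ne0$. Now apply Proposition~\ref{prop:rho}(3).
\end{proof}

If $\Gamma$ is the boundary of a $t$-simplex, then $G_\Gamma$ consists of two copies of $K_{t+1}$ joined by a perfect matching. The regularity formula fails for this graph, although it has no induced cycle longer than $4$. Another choice of $\Gamma$ gives dependence on the field.

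\begin{corollary}\label{cor:char}
For every $t\ge3$ there is a graph $G$ such that $J_t(G)$ has a linear resolution if and only if $\operatorname{char}\K\ne2$. For $t=3$ there is such a graph on $16$ vertices.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Gamma} to the $(t-3)$-fold suspension of the triangulation of the real projective plane with $6$ vertices and $10$ triangles.
\end{proof}

We now compare this with the conjecture of Deshpande, Roy and Sawant. Let $\mathcal H$ be a $t$-uniform clutter. A \emph{clique} of $\mathcal H$ is a set all of whose $t$-subsets lie in $\mathcal H$. A $(t-1)$-set $e$ is \emph{simplicial} if it lies in some member of $\mathcal H$ and the union of the members containing it is a clique. The clutter is \emph{chordal} if it can be emptied by repeatedly deleting all members that contain a simplicial set \cite{BYZ}.

Let $\mathcal D_t(G)$ be the clutter of disconnected $t$-subsets of $V$. If $\mathcal D_t(G)$ is chordal, then $J_t(G)$ has a linear resolution over every field \cite[Theorem 3.3]{BYZ}. By the Eagon--Reiner theorem, \cite[Conjecture 1.3]{DRSa} amounts to the assertion that a linear resolution of $J_t(G)$ forces $\mathcal D_t(G)$ to be chordal. Corollary~\ref{cor:char} refutes this for every $t\ge3$ over any field of characteristic different from $2$. The conjecture can also be read with integer coefficients, that is, for all fields at once. That version fails too.

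\begin{theorem}\label{thm:integral}
There is a graph $G$ such that $I_3(G)$ has a linear resolution over every field, but $\mathcal D_3(G)$ is not chordal.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a pure $2$-dimensional complex that is acyclic over $\mathbb Z$ and has a nontrivial fundamental group, for instance a triangulation of the complex in \cite[Example 2.38]{Hat}. Then $\pi_1(\Gamma)$ is perfect, and so it is not free. By Theorem~\ref{thm:Gamma}, the ideal $I_3(G)$ has a linear resolution over every field for $G=G_\Gamma$.

Let $\Delta=\Delta_3(G)$. It contains all pairs of vertices. Its larger faces are the sets $A\cup A'$ with $A\subseteq V_1$ and $A'\subseteq V_2$, each of size $1$ or $2$, such that $A\subseteq q$ for all $q\in A'$. For distinct $q,q'\in V_2$ with $q\cap q'\ne\emptyset$, the edge $\{q,q'\}$ is properly contained in the unique facet $\{q,q'\}\cup(q\cap q')$, and we collapse it. What remains is the stellar subdivision of $\Gamma$ at all its triangles, with some further edges attached. Hence $\pi_1(\Gamma)$ is a subgroup of $\pi_1(\Delta)$.

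On the other hand, $\Delta$ is the complex of cliques of $\mathcal D_3(G)$. A simplicial pair $e$ of a $3$-uniform clutter is a free face of its complex of cliques. Deleting the members that contain $e$ changes this complex by collapsing $e$ and then attaching the edge $e$ again. So the old fundamental group embeds in the new one. If $\mathcal D_3(G)$ were chordal, this process would end with a graph, and $\pi_1(\Gamma)$ would be a subgroup of a free group. This is a contradiction.
\end{proof}

\subsection{Concluding remarks}
Theorem~\ref{thm:threshold} concerns all large $t$ together. For a single $t<\rho(G)$, the formulas for the regularity and the projective dimension may still hold. For example, both hold for $C_6$ with $t=2$, although $\rho(C_6)=4$. We have not characterized such cases, and Corollary~\ref{cor:char} shows that any characterization for the regularity must involve the field.

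\begin{question}
For a fixed $t$ and a fixed field, which graphs $G$ with $\rho(G)>t$ satisfy the two formulas?
\end{question}

Theorem~\ref{thm:rho} has a parallel in the theory of hyperplane arrangements. The derivation module of the graphic arrangement of $G$ is free exactly when $G$ is chordal. Abe, K\"uhne, M\"ucksch and M\"uhlherr \cite{AKMM} proved that it has projective dimension at most $1$ exactly when $G$ is weakly chordal. This suggests the following.

\begin{question}
Is the projective dimension of the derivation module of the graphic arrangement of $G$ always equal to $\rho(G)-1$?
\end{question}

\end{document}
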